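\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Optimal stability exponents for the Sobolev inequality in cones}
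\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D10, 35A23, 35B33, 35J91, 32B20}

\begin{abstract}
We show that a quantitative Sobolev inequality holds in every cone spanned by a smooth domain compactly contained in a hemisphere, with no assumption on the minimizers. The remainder is a power of the distance from the minimizers. There is a smallest admissible power, and it is rational. If there are finitely many minimizers up to symmetries, this power is $2$, $4$ or at least $6$. Conversely, every rational number allowed by this restriction occurs, in all large dimensions, for a cone whose only minimizers are the bubbles. The construction also disproves a symmetry conjecture of Ciraolo, Pacella and Polvara.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the rate at which almost optimal functions for the Sobolev inequality in a cone approach the optimal ones. Given $N\ge3$ and a smooth domain $D\subset\Sp^{N-1}$, we set
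\[
\Sigma_D=\{r\theta: r>0,\ \theta\in D\},\qquad
\mathcal D^{1,2}(\Sigma_D)=\{\varphi\in L^{2^*}(\Sigma_D):|\nabla\varphi|\in L^2(\Sigma_D)\},
\]
with $2^*=\frac{2N}{N-2}$, and we study the minimization problem
\begin{equation}\label{SD}
S_D=\inf_{\varphi\in\mathcal D^{1,2}(\Sigma_D)\setminus\{0\}}Q_D(\varphi),\qquad Q_D(\varphi)=\frac{\|\nabla\varphi\|_2}{\|\varphi\|_{2^*}}.
\end{equation}
The multiples and dilations of
\[
U(x)=\Big(\frac2{1+|x|^2}\Big)^{\frac{N-2}2}
\]
are called bubbles. They minimize $Q_D$ among radial functions. Let $S$ be the Sobolev constant of $\R^N$, so that $S_+=2^{-1/N}S$ is that of a half-space. Our only hypothesis on the cone is
\begin{equation}\label{hyp}
S_D<S_+.
\end{equation}
Since $Q_D(U)=(|D|/|\Sp^{N-1}|)^{1/N}S$, it holds whenever $|D|<\frac12|\Sp^{N-1}|$, and in particular when $\bar D$ lies in the hemisphere $\Sp^{N-1}_+=\Sp^{N-1}\cap\{x_N>0\}$.

For $\bar D\subset\Sp^{N-1}_+$, minimizers exist by a result of Clapp and Pacella \cite{CP}. They are bubbles if the cone is convex \cite{LPT}. They are nonradial if the first nonzero Neumann eigenvalue $\lambda_1(D)$ of $D$ is less than $N-1$ \cite{CPP}. At $\lambda_1(D)=N-1$ the bubble is a degenerate critical point, and nonradial solutions can bifurcate from it \cite{PPP}.

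To discuss stability we introduce the deficit, its zero set and the distance from that set:
\[
\E(\varphi)=\|\nabla\varphi\|_2^2-S_D^2\|\varphi\|_{2^*}^2,\qquad \M=\{\E=0\},\qquad d(\varphi,\M)=\inf_{V\in\M}\|\nabla(\varphi-V)\|_2.
\]
For a minimizer $V$, let $\mathcal N_V$ be the kernel of the second variation $\E''(V)$. It contains $V$ and the infinitesimal dilation of $V$, and $V$ is \emph{nondegenerate} if these two functions span it. We call $V$ \emph{integrable} if $d(V+th,\M)=o(t)$ as $t\to0$ for every $h\in\mathcal N_V$. Nondegenerate minimizers are integrable.

Extending the theorem of Bianchi and Egnell \cite{BE}, Ciraolo, Pacella and Polvara \cite[Theorem 1.1]{CPP2} proved the following. If $\bar D\subset\Sp^{N-1}_+$ and all the minimizers are nondegenerate, then there are finitely many of them up to dilations and constant factors, and $\E\ge C\,d(\cdot,\M)^2$. Nonradial minimizers are not explicit, so this hypothesis is hard to verify. Our first result removes it.

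\begin{theorem}\label{thm1}
Let $D\subset\Sp^{N-1}$ be a smooth domain satisfying \eqref{hyp}. There is a rational number $\gamma_D$ such that the inequality
\begin{equation}\label{stab}
\|\nabla\varphi\|_2^2-S_D^2\|\varphi\|_{2^*}^2\ge C\,\|\nabla\varphi\|_2^{2-\gamma}\,d(\varphi,\M)^\gamma\qquad\forall\varphi\in\mathcal D^{1,2}(\Sigma_D)\setminus\{0\}
\end{equation}
holds for some $C>0$ if and only if $\gamma\ge\gamma_D$. Moreover:
\begin{enumerate}
\item $\gamma_D=2$ if every minimizer is integrable, and $\gamma_D\ge4$ otherwise;
\item if there are finitely many minimizers up to dilations and constant factors, then
\begin{equation}\label{list}
\gamma_D\in\{2,4\}\cup\big(\Q\cap[6,\infty)\big),
\end{equation}
and $\gamma_D=2$ if and only if all of them are nondegenerate.
\end{enumerate}
\end{theorem}

Our second and principal result is that every number in the list \eqref{list} occurs.

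\begin{theorem}\label{thm2}
Let $\gamma\in\{2,4\}\cup(\Q\cap[6,\infty))$, let $q$ be the denominator of $\gamma/2$ in lowest terms, and let $N\ge q+2$. There is a smooth domain $D$ with $\bar D\subset\Sp^{N-1}_+$ such that the only minimizers for \eqref{SD} are the bubbles and $\gamma_D=\gamma$.
\end{theorem}

In each dimension $N\ge3$, therefore, every positive even integer is the optimal exponent of some cone, and no single exponent works for all cones. In particular the quadratic inequality of \cite{CPP2} can fail without nondegeneracy, even if the minimizer is unique and radial. For $N=4$ one also obtains $7,9,11,\dots$, and for $N=5$ one obtains, for example, $20/3$. We do not know whether a cone with infinitely many minimizers, up to symmetries, can have $4<\gamma_D<6$.

In the introduction of \cite{CPP2} it is conjectured that $\lambda_1(D)\ge N-1$ forces radial symmetry, both for the minimizers and for the positive solutions of the associated Neumann problem. The tools used for Theorem \ref{thm2} show that this is false.

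\begin{theorem}\label{thm3}
For every $N\ge3$ there is a smooth domain $D$ with $\bar D\subset\Sp^{N-1}_+$ and $\lambda_1(D)>N-1$ such that every minimizer for \eqref{SD} is nonradial.
\end{theorem}

In Theorems \ref{thm2} and \ref{thm3} the cone is the epigraph of a Lipschitz function, and $D$ can be taken arbitrarily close to the hemisphere in the $C^\infty$ sense.

The proof of Theorem \ref{thm1} combines a Lyapunov--Schmidt reduction with the \L ojasiewicz inequality. This strategy is due to Chodosh, Engelstein and Spolaor \cite{CES} for the isoperimetric problem, and to Engelstein, Neumayer and Spolaor \cite{ENS} for the Yamabe problem on closed manifolds, where the role of integrability also appears. Further developments on compact manifolds, with or without boundary, are in \cite{NP,BCV,LY,AKRW}. Here one must also handle the vertex, the behaviour at infinity and the dilations. Rationality of $\gamma_D$ comes from a theorem of Bochnak and Risler \cite{BR}; see \cite{AH} for the analogous property of the \L ojasiewicz--Simon gradient inequality.

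That strategy does not tell which exponents occur. The closest precedents of Theorem \ref{thm2} are the sharp quartic estimates of Frank \cite{F} and of Frank and Peteranderl \cite{FP}. We know of no earlier inequality of Sobolev or Yamabe type with quadratic energy whose sharp exponent has been shown to differ from $2$ and $4$. Arbitrarily large exponents are known in other problems, namely for the Riemannian isoperimetric inequality \cite{CES} and for conformally invariant extension inequalities in $L^p$ with $p$ large \cite{YZ}.

To prove Theorem \ref{thm2} we perturb the half-space into the cone $\{x_N>f(x')\}$, by the perturbation method described in \cite{AM}. To first order, the energy of a translated bubble is a convolution $\Gamma f$. We show that on a hyperplane $\Gamma f$ can approximate any test function having a critical point at the origin. Adding a smoothed wedge to $f$ confines the maximum of $\Gamma f$ to that hyperplane, and an inversion formula shows that $f$ can then be taken positive. Finally, the implicit function theorem prescribes exactly a finite jet of the reduced energy. This last step is in the spirit of the realization of jets on centre manifolds \cite{Po}.

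\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec2} contains two finite-dimensional reductions, one near an arbitrary minimizer and one for cones close to a half-space. Section \ref{sec3} is devoted to the operator $\Gamma$. The three theorems are proved in Section \ref{sec4}. The Appendix provides polynomials with a prescribed order of vanishing.

\section{Finite-dimensional reductions}\label{sec2}
We write
\[
p=2^*,\qquad n=N-1,\qquad m=N-2,
\]
and $A\asymp B$ means $cB\le A\le CB$ for positive constants $c,C$.

The inverse stereographic projection $y=(2x,|x|^2-1)/(1+|x|^2)$ maps $\Sigma_D$ onto
\[
\Omega=\{(\theta\sin\vartheta,\cos\vartheta):\theta\in D,\ 0<\vartheta<\pi\}\subset\Sp^N.
\]
Put $\varphi(x)=U(x)u(y)$. Since $\partial_\nu U=0$ on $\partial\Sigma_D\setminus\{0\}$, integration by parts gives
\begin{equation}\label{conf}
\|\nabla\varphi\|_2^2=\int_\Omega\Big(|\nabla u|^2+\frac{Nm}4u^2\Big)=:\|u\|^2,\qquad\|\varphi\|_p=\|u\|_p
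\end{equation}
when $u$ vanishes near the two poles. Such functions are dense in both spaces, because $N\ge3$. We thus identify $\mathcal D^{1,2}(\Sigma_D)$ with $H=H^1(\Omega)$, with the scalar product $\langle\cdot,\cdot\rangle$ given by \eqref{conf}. Unless otherwise stated, functions are regarded as defined on $\Omega$. Then $U$ becomes the constant $1$, and the radial functions form the subspace $H_{\rm rad}$ of functions of $\vartheta$.

The dilations $T_s\varphi(x)=e^{ms/2}\varphi(e^sx)$ form a strongly continuous group of isometries of $H$. They preserve $\E$, and $T_su\rightharpoonup0$ as $|s|\to\infty$. Since $p>2$, the functional $\E$ is of class $C^2$ on $H\setminus\{0\}$, with bounded second derivative.

\subsection{The case of an arbitrary minimizer}
In this subsection we assume \eqref{hyp}. The first lemma is standard (compare \cite{L,CP}).

\begin{lemma}\label{compact}
If $\|\varphi_j\|_p=1$ and $\E(\varphi_j)\to0$, then there are $s_j\in\R$ such that a subsequence of $T_{s_j}\varphi_j$ converges strongly to a minimizer.
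\end{lemma}
\begin{proof}
We work in the cone. Let $A_i=\Sigma_D\cap\{2^i<|x|<2^{i+1}\}$. The Sobolev inequality in $A_0$ and scaling give
\[
\|\varphi\|_{L^p(A_i)}^2\le C\int_{A_i}\big(|\nabla\varphi|^2+|x|^{-2}\varphi^2\big).
\]
Summing and using Hardy's inequality along rays, we get $1\le C\sup_i\|\varphi_j\|_{L^p(A_i)}^{p-2}$. After dilating and passing to a subsequence, $\|\varphi_j\|_{L^p(A_0)}\ge c>0$ and $\varphi_j\to\varphi$ weakly and almost everywhere.

Suppose $\varphi=0$, and take $\chi\in C_c^\infty(\R^N\setminus\{0\})$ equal to $1$ on $A_0$. As $\E\ge0$ and $\E''$ is bounded, $\E'(\varphi_j)\to0$. Testing with $\chi^2\varphi_j$ and using H\"older's inequality and Rellich's theorem, we find
\[
\|\nabla(\chi\varphi_j)\|_2^2\le S_D^2\|\chi\varphi_j\|_p^2+o(1).
\]
By \cite{Ch}, in a smooth bounded domain one has $(S_+^2-\e)\|v\|_p^2\le\|\nabla v\|_2^2+C_\e\|v\|_2^2$ for all $\e>0$ and $v\in H^1$. With $v=\chi\varphi_j$ this contradicts \eqref{hyp}.

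Hence $a=\|\varphi\|_p^p>0$. The Brezis--Lieb lemma gives $1\ge a^{2/p}+(1-a)^{2/p}$. So $a=1$, and the convergence is strong.
\end{proof}

Define $G:L^{p'}(\Omega)\to H$ by $\langle Gh,v\rangle=\int_\Omega hv$. Stampacchia's truncation estimates \cite{St}, which use only the Sobolev inequality and $|\Omega|<\infty$, show that the maps
\begin{equation}\label{green}
G:L^r\to L^{\frac{Nr}{N-2r}}\quad(p'\le r<N/2),\qquad G:L^r\to L^\infty\quad(r>N/2)
\end{equation}
are bounded. A minimizer with $\|V\|_p=1$ satisfies $V=S_D^2G(|V|^{p-2}V)$.

\begin{lemma}\label{bounds}
Up to a change of sign, every minimizer satisfies $0<\inf_\Omega V\le\sup_\Omega V<\infty$.
\end{lemma}
\begin{proof}
First let $V\ge0$. The Brezis--Kato iteration \cite{BK}, which again uses only the Sobolev inequality, gives $V\in L^r(\Omega)$ for all $r<\infty$. So $V$ is bounded by \eqref{green} (see also \cite[Proposition 3.1]{CPP}). By elliptic regularity, the strong maximum principle and Hopf's lemma, $V$ is continuous and positive on $\bar\Omega$ minus the poles.

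Let $c>0$ be the minimum of $V$ on $\{\vartheta=\pi/2\}$, and let $\varphi$ be the function on $\Sigma_D$ corresponding to $V$. Then $\varphi\ge c$ on $\{|x|=1\}$. Testing the equation of $\varphi$ with $(c-\varphi)_+\mathbf 1_{\{|x|<1\}}$ shows that $\varphi\ge c$ for $|x|<1$. Thus $V\ge2^{-m/2}c$ on one half of $\Omega$. The reflection $\vartheta\mapsto\pi-\vartheta$ gives the same bound on the other half.

For a general minimizer $V$, the function $|V|$ is also a minimizer. It is bounded away from zero, so $V$ does not change sign.
\end{proof}

We call a minimizer \emph{normalized} if $V>0$ and $\|V\|_p=1$. Next we factor out the symmetries.

\begin{lemma}\label{slice}
For every minimizer $V$ the curve $s\mapsto T_sV$ is $C^1$ in $H$. Its velocity $Z_V$ at $s=0$ is nonzero and orthogonal to $V$. The affine space $\mathcal S=V+\{V,Z_V\}^\perp$ has the following properties.
\begin{enumerate}
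\item[(i)] For $u\in H$ close to $V$ there are $c,s$ with $cT_su\in\mathcal S$, and $(c,s)\to(1,0)$ as $u\to V$.
\item[(ii)] For $u\in\mathcal S$ close to $V$ we have $d(u,\M)\asymp d(u,\M\cap\mathcal S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $V$ normalized. In the variable $\log|x|$ the dilations are translations. By Hardy's inequality, for each $\varphi\in\mathcal D^{1,2}(\Sigma_D)$ the curve $T_s\varphi$ is therefore $C^1$ in $L^2(\Sigma_D,|x|^{-2}dx)$, with velocity $\Lambda\varphi=x\cdot\nabla\varphi+\frac m2\varphi$ at $s=0$. Since $U^{p-2}\le|x|^{-2}$, the corresponding curve $T_su$ is $C^1$ in $L^2(\Omega)$, and $\|\Lambda u\|_{L^2(\Omega)}\le C\|u\|$.

The functions $T_sV$, $|s|\le1$, are uniformly bounded, so $(T_sV)^{p-1}$ is differentiable in $L^2(\Omega)$. Hence $T_sV=S_D^2G((T_sV)^{p-1})$ is differentiable in $H$, with continuous derivative $T_sZ_V$, where
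\[
Z_V=\Lambda V=(p-1)S_D^2\,G(V^{p-2}Z_V).
\]
We have $Z_V\perp V$ because $\|T_sV\|$ is constant, and $Z_V\ne0$ because $T_sV\rightharpoonup0$. If $\tilde V$ is another normalized minimizer, subtracting the two equations gives
\[
\|Z_{\tilde V}-Z_V\|\le C\|\tilde V^{p-2}-V^{p-2}\|_{N/2}\|Z_{\tilde V}\|+C\|V\|_\infty^{p-2}\|\tilde V-V\|.
\]
Thus $Z_{\tilde V}\to Z_V$ as $\tilde V\to V$. By homogeneity this also holds without normalizing $\tilde V$.

The function $s\mapsto\langle T_sV,Z_V\rangle$ has a simple zero at $0$. By the intermediate value theorem, $\langle T_su,Z_V\rangle$ vanishes at some small $s$ when $u$ is close to $V$. Taking $c=\|V\|^2/\langle T_su,V\rangle$ proves (i).

For (ii), let $d=d(u,\M)>0$ and choose $\tilde V\in\M$ with $\|u-\tilde V\|\le2d$. The function $\langle T_s\tilde V,Z_V\rangle$ is $O(d)$ at $s=0$. Its derivative $\langle T_sZ_{\tilde V},Z_V\rangle$ is at least $\frac12\|Z_V\|^2$ on a fixed interval around $0$. So it vanishes at some $s=O(d)$, and $\|T_s\tilde V-\tilde V\|\le|s|\|Z_{\tilde V}\|=O(d)$. Multiplying $T_s\tilde V$ by a suitable number $1+O(d)$ gives a point of $\M\cap\mathcal S$ at distance $O(d)$ from $u$. The reverse inequality is trivial.
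\end{proof}

For a normalized minimizer $V$ set $K=\mathcal N_V\cap\{V,Z_V\}^\perp$ and $W=\mathcal N_V^\perp$. Then $\mathcal S=V+K+W$, and $V$ is nondegenerate exactly when $K=\{0\}$.

\begin{proposition}\label{red1}
The space $K$ is finite-dimensional. There is an analytic map $\eta$ from a neighbourhood of $0\in K$ to $W$, with $\eta(z)=O(|z|^2)$, such that
\[
F_V(z)=\E(V+z+\eta(z))
\]
is analytic, nonnegative and $O(|z|^4)$. For every sufficiently small $r>0$, and $u=V+z+\eta(z)+w$ with $z\in K$, $w\in W$ and $|z|,\|w\|\le r$, we have
\begin{equation}\label{two}
\E(u)\asymp F_V(z)+\|w\|^2,\qquad d(u,\M)\asymp\dist(z,\mathcal Z)+\|w\|,
\end{equation}
where $\mathcal Z=\{z\in K:|z|\le2r,\ F_V(z)=0\}$.
\end{proposition}
\begin{proof}
We have $\frac12\nabla\E(u)=u-S_D^2\|u\|_p^{2-p}G(|u|^{p-2}u)$. The derivative of this map at $V$ is $I-\mathcal T\ge0$, where
\[
\mathcal Th=(p-1)S_D^2\,G(V^{p-2}h)-(p-2)\Big(\int_\Omega V^{p-1}h\Big)V.
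\]
The embedding $H\subset L^2(\Omega)$ is compact, by Rellich's theorem away from the poles and H\"older's inequality near them. So $\mathcal T$ is compact and self-adjoint. It follows that $\mathcal N_V=\ker(I-\mathcal T)$ is finite-dimensional and that $I-\mathcal T$ is coercive on $W$.

Let $X=H\cap L^\infty(\Omega)$. By \eqref{green}, $\mathcal T$ is bounded on $X$ and some power $\mathcal T^l$ maps $H$ into $X$. The identity
\[
h=\mathcal T^lh+\sum_{i=0}^{l-1}\mathcal T^i(I-\mathcal T)h
\]
shows that $h\in X$ whenever $h\in H$ and $(I-\mathcal T)h\in X$. Therefore $\mathcal N_V\subset X$, the orthogonal projection $\Pi$ onto $W$ is bounded on $X$, and $I-\mathcal T$ is an isomorphism of $W\cap X$.

By Lemma \ref{bounds} and the binomial series, $u\mapsto u^{p-1}$ and $u\mapsto u^p$ are analytic in $L^\infty(\Omega)$ near $V$. So $\E:X\to\R$ and $\nabla\E:X\to X$ are analytic near $V$. The analytic implicit function theorem provides $\eta(z)\in W\cap X$ with
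\begin{equation}\label{aux}
\Pi\nabla\E(V+z+\eta(z))=0,\qquad\eta(0)=0.
\end{equation}
As $K\subset\mathcal N_V$, we get $\eta'(0)=0$ and $F_V''(0)=0$. Since $F_V\ge0=F_V(0)$, the linear and cubic terms of $F_V$ vanish too.

By continuity, $\E''$ is uniformly coercive on $W$ in a neighbourhood of $V$ in $H$. Taylor's formula in $w$ and \eqref{aux} give the first estimate in \eqref{two}. Consequently, near $V$, the set $\M\cap\mathcal S$ consists of the points $V+z'+\eta(z')$ with $F_V(z')=0$. Since $\eta$ is Lipschitz, the distance of $u$ from such a point is comparable to $|z-z'|+\|w\|$. The second estimate follows from Lemma \ref{slice}(ii).
\end{proof}

\subsection{The case of cones close to a half-space}
Let $\Hh$ be the space of functions $f:\R^n\to\R$ that are positively homogeneous of degree one and smooth away from $0$. For $f\in\Hh$, the set
\[
D_f=\{(x',x_N)\in\Sp^{N-1}:x_N>f(x')\}
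\]
is a smooth domain, and $\bar D_f\subset\Sp^{N-1}_+$ if $f>0$ on $\R^n\setminus\{0\}$. We fix a finite-dimensional subspace $E\subset\Hh$, with any norm $|\cdot|$, and consider small $f\in E$. In this subsection $H=H^1(\Sp^N_+)$, where $\Sp^N_+=\{y\in\Sp^N:y_N>0\}$ corresponds to the half-space $\R^N_+$.

The map
\[
\Xi_f(x)=|x|\,\frac{x+f(x')e_N}{|x+f(x')e_N|}
\]
is bi-Lipschitz from $\R^N_+$ onto $\Sigma_{D_f}$. It acts only on the angular variable $\theta$, and its differential depends analytically on $f$ in $L^\infty$. By \eqref{conf}, the pull-back of $Q_{D_f}^2$ to $H$ is
\[
J_f(u)=\frac{\int_{\Sp^N_+}\big(|\nabla u|_{g_f}^2+\frac{Nm}4u^2\big)\,dv_{g_f}}{\big(\int_{\Sp^N_+}|u|^p\,dv_{g_f}\big)^{2/p}},\qquad g_f=d\vartheta^2+\sin^2\vartheta\;\Xi_f^*g_{\Sp^{N-1}}.
\]
The metric $g_f$ depends analytically on $f$ in $L^\infty$, and $g_0$ is the round metric. Each $J_f$ is invariant under dilations and has the constant $1$ as a critical point. We can write
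\begin{equation}\label{exp}
J_f(u)=J_0(u)+B_f(u)+O(|f|^2),\qquad|B_f(u)-B_f(\tilde u)|\le C|f|\,\|u-\tilde u\|,
\end{equation}
where $B_f$ is linear in $f$. Both estimates are uniform on sets of the form $\{\|u\|\le C,\ \|u\|_p\ge c\}$.

Up to dilations and constant factors, the minimizers of $J_0$ are
\[
b_\xi(y)=\Big(\sqrt{1+|\xi|^2}-\sum_{i=1}^n\xi_iy_i\Big)^{-m/2},\qquad\xi\in\R^n.
\]
Indeed, $b_\xi$ corresponds to $\lambda^{m/2}U(\lambda x-(\xi,0))$ with $\lambda=\sqrt{1+|\xi|^2}$.

Let $\rho(x)=c_n(1+|x|^2)^{-n}$ on $\R^n$, with $c_n$ chosen so that $\int\rho=1$. For Lipschitz $f$ we define
\begin{equation}\label{Gamma}
\Gamma f=f*k,\qquad k=-\dv(x\rho)=nc_n\frac{|x|^2-1}{(1+|x|^2)^N}=\frac{c_n}{2m}\Delta(1+|x|^2)^{-m}.
\end{equation}
Since $n\ge2$, the functions $\rho$ and $k$ are integrable against $1+|x|^{3/2}$.

\begin{lemma}\label{first}
There is $c_*=c_*(N)>0$ such that $B_f(b_\xi)=-c_*\Gamma f(\xi)$ for all $\xi\in\R^n$.
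\end{lemma}
\begin{proof}
By invariance we may compute in $\R^N_+$ with $b=a(1+|x-(\xi,0)|^2)^{-m/2}$, where $a>0$ is such that $\|b\|_p=1$. Then $-\Delta b=S_+^2b^{p-1}$, and $\partial_Nb=0$ on the boundary. We have $\Xi_{\e f}(x)=x+\e Y(x)+O(\e^2)$ with $Y=f(x')(e_N-x_Nx/|x|^2)$. A change of variables gives
\[
B_f(b)=\int_{\R^N_+}\Big[\Big(|\nabla b|^2-\frac2pS_+^2b^p\Big)I-2\nabla b\otimes\nabla b\Big]:DY\,dx.
\]
The tensor in brackets is divergence free and is $O(|x|^{2-2N})$ at infinity, while $|Y|\le C|x|$. Integrating by parts,
\[
B_f(b)=-\int_{\R^n}f\,\Big(|\nabla b|^2-\frac2pS_+^2b^p\Big)dx'=-a^2m^2\int_{\R^n}f(x')\frac{|x'-\xi|^2-1}{(1+|x'-\xi|^2)^N}\,dx'.\qedhere
\]
\end{proof}

Let $\W\subset H$ be the space of functions that are $L^2$-orthogonal to $1,y_1,\dots,y_n,y_{N+1}$. These functions span the Neumann eigenspaces of $\Sp^N_+$ for the two lowest eigenvalues, $0$ and $N$.

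\begin{proposition}\label{red2}
There are $r>0$ and a smooth map $\eta(f,\xi)\in\W$, defined near $\{|f|\le r,\ |\xi|\le r\}$, such that $F(f,\xi)=J_f(b_\xi+\eta(f,\xi))$ is smooth and the following hold, with constants independent of $f$.
\begin{enumerate}
\item[(i)] $F(0,\xi)=S_+^2$, $\ \partial_fF(0,\xi)[f]=-c_*\Gamma f(\xi)$, $\ F(f,0)=J_f(1)$ and $\nabla_\xi F(f,0)=0$. If $f$ is even in $x_n$, then $F(f,\cdot)$ is even in $\xi_n$.
\item[(ii)] If $u=b_\xi+\eta(f,\xi)+w$ with $w\in\W$ and $|\xi|,\|w\|\le r$, then
\[
J_f(u)-F(f,\xi)\asymp\|w\|^2,\qquad c|\xi|\le\dist(u,H_{\rm rad})\le\|u-1\|\le C(|\xi|+\|w\|).
\]
\item[(iii)] For $u\in H$ close to $1$ there are $c,s$ such that $cT_su$ has the form in {\rm(ii)}. Moreover $(c,s,\xi,w)\to(1,0,0,0)$ as $u\to1$, uniformly in $f$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\beta>N$. Let $\W^\beta\subset W^{1,\beta}(\Sp^N_+)$ and $\W^{\beta'}\subset W^{1,\beta'}(\Sp^N_+)$ be defined by the same orthogonality conditions as $\W$. Since $W^{1,\beta}\subset L^\infty$, the map
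\[
(f,\xi,\eta)\in E\times\R^n\times\W^\beta\longmapsto J_f'(b_\xi+\eta)\in(\W^{\beta'})^*
\]
is smooth near the origin, and so is $J_f(b_\xi+\eta)$. On functions with zero mean,
\begin{equation}\label{hess}
J_0''(1)[\eta,w]=2|\Sp^N_+|^{-2/p}\int_{\Sp^N_+}(\nabla\eta\cdot\nabla w-N\eta w).
\end{equation}
This form is coercive on $\W$. By even reflection and the $L^\beta$ theory of the Laplacian on $\Sp^N$, it also defines an isomorphism $\W^\beta\to(\W^{\beta'})^*$. The implicit function theorem gives a smooth, locally unique $\eta(f,\xi)\in\W^\beta$ such that $J_f'(b_\xi+\eta)$ vanishes on $\W^{\beta'}\supset\W$.

We have $J_0'(b_\xi)=0$ and $J_f'(1)=0$. By uniqueness $\eta(0,\xi)=\eta(f,0)=0$, and $\eta$ is equivariant under the reflection of the $n$-th coordinate when $f$ is even in $x_n$. Together with Lemma \ref{first}, these facts prove (i).

The Hessian $J_f''(u)$ is jointly continuous in $(f,u)\in E\times H$ near $(0,1)$, so it is uniformly coercive on $\W$ there. Taylor's formula in $w$ gives the first estimate in (ii). For the others, note that $\|\eta(f,\xi)\|\le C|\xi|$, that $b_\xi=1+\frac m2\sum_i\xi_iy_i+O(|\xi|^2)$, and that $y_1,\dots,y_n$ are $L^2$-orthogonal to both $H_{\rm rad}$ and $\W$.

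Finally, $\partial_sT_s1|_{s=0}=-\frac m2y_{N+1}$. As in Lemma \ref{slice}(i), a small dilation makes $u$ orthogonal to $y_{N+1}$. Each $b_\xi$ is even in $y_{N+1}$, so $(a,\xi,\tilde w)\mapsto a(b_\xi+\tilde w)$ maps $\R\times\R^n\times\W$ into $\{y_{N+1}\}^\perp$. It is a local diffeomorphism at $(1,0,0)$. Setting $w=\tilde w-\eta(f,\xi)$ proves (iii).
\end{proof}

\section{Analysis of the reduced energy}\label{sec3}
We first collect some elementary properties of $\Gamma$.

\begin{lemma}\label{prop}
Let $f\in\Hh$ and $v=f*\rho$.
\begin{enumerate}
\item[(i)] $\Gamma f$ is smooth, all its derivatives are bounded, and $\Gamma f(\xi)\to0$ as $|\xi|\to\infty$.
\item[(ii)] $\Gamma f=v-\xi\cdot\nabla v$. In particular $\nabla\Gamma f(0)=0$, $\ D^2\Gamma f(0)=-D^2v(0)$, and $\Gamma$ annihilates linear functions.
\item[(iii)] For every $x\in\R^n$,
\begin{equation}\label{inv}
f(x)-x\cdot\nabla v(0)=\int_0^\infty\frac{\Gamma f(0)-\Gamma f(tx)}{t^2}\,dt.
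\end{equation}
\item[(iv)] There is $c_0>0$ such that, for every $\omega\in\Sp^{n-1}$, the operator $\Gamma$ maps the function $|x\cdot\omega|$ to $c_0(1+(\xi\cdot\omega)^2)^{-m/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Lipschitz $f$, integration by parts gives
\begin{equation}\label{grad}
\Gamma f(\xi)=\int_{\R^n}\nabla f(\xi+x)\cdot x\rho(x)\,dx.
\end{equation}
The field $x\rho$ and all its derivatives are integrable, and $\int x\rho=0$. For $f\in\Hh$ and fixed $x$, we have $\nabla f(\xi+x)-\nabla f(\xi)\to0$ as $|\xi|\to\infty$. Dominated convergence proves (i).

Euler's identity $\nabla f(\xi+x)\cdot x=f(\xi+x)-\xi\cdot\nabla f(\xi+x)$ proves (ii). By (ii), the integrand in \eqref{inv} is the derivative of $(v(tx)-v(0))/t$. This quotient tends to $x\cdot\nabla v(0)$ as $t\to0$ and to $f(x)$ as $t\to\infty$, which proves (iii).

The one-dimensional marginals of $\rho$ are $c(1+t^2)^{-m/2-1}$. For $f=|x\cdot\omega|$, formula \eqref{grad} therefore gives $2c\int_{|\xi\cdot\omega|}^\infty t(1+t^2)^{-m/2-1}dt$, and (iv) follows.
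\end{proof}

We shall use the following observation twice. If $h$ is smooth on $\Sp^{n-1}$ and $L$ is continuous, then $x\mapsto\int h(\omega)L(x\cdot\omega)\,d\omega$ is smooth on $\Sp^{n-1}$, because a rotation of $x$ can be transferred to $h$.

Write $\xi=(\zeta,\tau)\in\R^m\times\R$ and $\Gamma_0f(\zeta)=\Gamma f(\zeta,0)$. Let $\Hh_e\subset\Hh$ be the subspace of functions even in $x_n$. Fix an integer $\ell\ge2$. Let $\mathcal X$ be the space of functions in $C_0(\R^m)$ that are $C^{\ell+1}$ on $\bar B_1$, with norm $\|\cdot\|_{L^\infty(\R^m)}+\|\cdot\|_{C^{\ell+1}(\bar B_1)}$.

\begin{proposition}\label{dense}
Every $\Phi\in C_c^\infty(\R^m)$ with $\nabla\Phi(0)=0$ belongs to the closure of $\Gamma_0\Hh_e$ in $\mathcal X$.
\end{proposition}
\begin{proof}
Symmetrizing $f$ in $x_n$ does not change $\Gamma_0f$, so $\Gamma_0\Hh_e=\Gamma_0\Hh$. Let $\mu\in\mathcal X^*$ vanish on this space. By the Hahn--Banach theorem it suffices to show that $\mu(\Phi)=0$. We represent $\mu$ as the sum of a finite measure on $\R^m$ and finitely many derivatives of finite measures on $\bar B_1$. Then $\hat\mu(z)=\mu(e^{i\zeta\cdot z})$ is continuous and has polynomial growth.

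Writing $(1+|x|^2)^{-m}=c\int_0^\infty t^{m-1}e^{-t-t|x|^2}dt$ in \eqref{Gamma}, we obtain
\[
\int_{\R^n}k(x)e^{ix\cdot z}dx=-|z|^2\kappa(|z|),\qquad\kappa(\sigma)=c\int_0^\infty t^{\frac n2-2}e^{-t-\frac{\sigma^2}{4t}}\,dt>0.
\]
All the moments $\int_0^\infty\sigma^j\kappa\,d\sigma$, $j\ge0$, are finite. Define
\[
L(s)=\int_0^\infty\big(1+i\sigma s\mathbf 1_{\{\sigma<1\}}-e^{i\sigma s}\big)\frac{d\sigma}{\sigma^2}.
\]
The integral of the modulus is at most $C(1+|s|^{3/2})$, and $L(ts)=tL(s)+its\log t$ for $t>0$.

Let $h\in C^\infty(\Sp^{n-1})$ satisfy $\int h(\omega)\omega\,d\omega=0$. Then $f_h(x)=\int h(\omega)L(x\cdot\omega)\,d\omega$ is homogeneous of degree one, so its real and imaginary parts belong to $\Hh$. Since $\int k=0$ and $\int xk=0$, Fubini's theorem gives
\[
\Gamma f_h(\xi)=\int_{\Sp^{n-1}}h(\omega)\int_0^\infty\kappa(\sigma)e^{i\sigma\xi\cdot\omega}\,d\sigma\,d\omega.
\]
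We restrict to $\tau=0$ and apply $\mu$. With $\omega'=(\omega_1,\dots,\omega_m)$, this yields
\[
\int_{\Sp^{n-1}}h(\omega)I(\omega')\,d\omega=0,\qquad\text{where }I(z)=\int_0^\infty\kappa(\sigma)\hat\mu(\sigma z)\,d\sigma.
\]
This holds for all such $h$, so $I(\omega')$ is a linear function of $\omega$ on the sphere. It is also even in $\omega_n$. Hence there is $a\in\mathbb C^m$ with $I(z)=a\cdot z$ for all $|z|\le1$.

Set $\phi(z)=\hat\mu(z)-a\cdot z/\int_0^\infty\sigma\kappa\,d\sigma$. For every unit vector $e\in\R^m$ and every $\lambda\ge1$, the choice $z=e/\lambda$ gives $\int_0^\infty\kappa(\lambda\sigma)\phi(\sigma e)\,d\sigma=0$. After the substitution $t\mapsto\lambda^2t$ in the formula for $\kappa$, this reads
\[
\int_0^\infty e^{-\lambda^2t}\,t^{\frac n2-2}\Big(\int_0^\infty e^{-\frac{\sigma^2}{4t}}\phi(\sigma e)\,d\sigma\Big)dt=0\qquad\forall\lambda\ge1.
\]
The inner integral is $O(\sqrt t)$ at $0$ and grows at most polynomially, so the integrals converge absolutely. By injectivity of the Laplace transform, the inner integral vanishes for all $t>0$. It is itself a Laplace transform in the variable $\sigma^2$, so $\phi\equiv0$.

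Thus $\hat\mu$ is linear. As a distribution, $\mu$ is a combination of first derivatives of the Dirac mass at $0$, and $\mu(\Phi)=0$.
\end{proof}

For the rest of this section, $P$ is a polynomial on $\R^m$ such that
\begin{equation}\label{P}
P(0)=0,\qquad P(\zeta)\ge c|\zeta|^\gamma\quad\text{near }0,
\end{equation}
for some $\gamma\ge2$ and $c>0$, and we take $\ell\ge\max\{\gamma,\deg P\}$. Let $\mathcal P$ be the span of the monomials in $\zeta$ of degrees $2,\dots,\ell$, so that $P\in\mathcal P$. For a function $\Theta(\zeta,\tau)$, let $\jet\Theta\in\mathcal P$ be the sum of the terms of these degrees in the Taylor expansion of $\Theta(\cdot,0)$ at $0$.

By Proposition \ref{dense}, the linear map $\jet\Gamma:\Hh_e\to\mathcal P$ has dense image, so it is onto. We fix a linear right inverse $\mathcal R:\mathcal P\to\Hh_e$.

\begin{definition}
A smooth function $\Theta$ on a ball $\bar B_R\subset\R^n$ is \emph{adapted} if it is even in $\tau$, $\nabla\Theta(0)=0$ and $\jet\Theta=P$. It is a \emph{well} if, in addition, $\partial_\tau^2\Theta(0)>0$ and $\Theta>\Theta(0)$ on $\bar B_R\setminus\{0\}$.
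\end{definition}

\begin{remark}\label{well}
For a well we have $\Theta(\zeta,0)-\Theta(0)=P(\zeta)+O(|\zeta|^{\ell+1})$ and $\Theta(\zeta,\tau)-\Theta(\zeta,0)\asymp\tau^2$ near $0$. Since $\ell+1>\gamma$, it follows from \eqref{P} that
\begin{equation}\label{shape}
\Theta(\zeta,\tau)-\Theta(0)\asymp P(\zeta)+\tau^2\quad\text{near }0.
\end{equation}
The neighbourhood and the constants can be taken the same for all adapted functions sufficiently close to $\Theta$ in $C^{\ell+1}(\bar B_R)$. Outside that neighbourhood, $\Theta-\Theta(0)$ has a positive lower bound. Hence every adapted function sufficiently close to a well in $C^{\ell+1}(\bar B_R)$ is a well.
\end{remark}

\begin{proposition}\label{profile}
There is $f_0\in\Hh_e$, positive on $\R^n\setminus\{0\}$, such that $\Gamma f_0(0)>0$ and $-\Gamma f_0$ is a well on every ball $\bar B_R$.
\end{proposition}
\begin{proof}
\textbf{Step 1: the hyperplane $\tau=0$.} Choose a ball centred at $0$ in which $0<P<1$ except at the centre. Let $0\le\chi\le1$ be a cutoff function supported in this ball and equal to $1$ near $0$. Then $\Phi=\chi(1-P)$ satisfies $\Phi<1=\Phi(0)$ on $\R^m\setminus\{0\}$.

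Take $g_j\in\Hh_e$ with $\Gamma_0g_j\to\Phi$ in $\mathcal X$. Subtracting $\mathcal R(P+\jet\Gamma g_j)$, which tends to zero in a finite-dimensional space, we may assume $\jet\Gamma g_j=-P$. By Taylor's formula and \eqref{P}, we have $\Gamma_0g_j\le\Gamma g_j(0)-P/2$ on a ball independent of $j$. Outside that ball we use the uniform convergence on $\R^m$. For large $j$, the function $g=g_j$ therefore satisfies
\[
\jet\Gamma g=-P,\qquad\Gamma g(0)>0,\qquad\Gamma g(\zeta,0)<\Gamma g(0)\quad\forall\zeta\ne0.
\]

\textbf{Step 2: adding a wedge.} The function $\Gamma g$ is even in $\tau$ and bounded together with its derivatives. So $|\Gamma g(\zeta,\tau)-\Gamma g(\zeta,0)|\le C\min\{\tau^2,1\}$ on $\R^n$. For a large constant $A$, the function $\Psi=\Gamma g+A(1+\tau^2)^{-m/2}$ then satisfies
\[
\Psi(0)-\Psi(\zeta,\tau)\ge\Gamma g(0)-\Gamma g(\zeta,0)+\min\{\tau^2,1\}.
\]
Thus $-\Psi$ is a well on every ball.

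\textbf{Step 3: smoothing the wedge.} Let $h_j$ be smooth probability densities on $\Sp^{n-1}$, even in $\omega_n$, whose supports shrink to $\{\pm e_n\}$. Put $a_j(x)=c_0^{-1}\int h_j(\omega)|x\cdot\omega|\,d\omega$. Then $a_j\in\Hh_e$, and Lemma \ref{prop}(iv) gives
\[
\Gamma a_j\le1=\Gamma a_j(0)\quad\text{on }\R^n,\qquad\Gamma a_j\to(1+\tau^2)^{-m/2}\quad\text{in }C^\infty_{\rm loc}(\R^n).
\]
In particular $\jet\Gamma a_j\to0$. Set
\[
f_j=g+A\big(a_j-\mathcal R\jet\Gamma a_j\big).
\]
Then $-\Gamma f_j$ is adapted, $\Gamma f_j\to\Psi$ in $C^\infty_{\rm loc}$, and $\Gamma f_j\le\Gamma g+A+o(1)$ uniformly on $\R^n$.

Choose $R$ such that $\Gamma g\le\frac12\Gamma g(0)$ outside $B_R$. Since $\Gamma f_j(0)\to\Gamma g(0)+A$, for large $j$ we have $\Gamma f_j(0)>0$ and $\Gamma f_j<\Gamma f_j(0)$ outside $B_R$. By Remark \ref{well}, $-\Gamma f_j$ is also a well on $\bar B_R$ for large $j$. It is then a well on every ball.

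\textbf{Step 4: positivity.} Fix such a $j$ and set $f_0(x)=f_j(x)-x\cdot\nabla(f_j*\rho)(0)$. Then $f_0\in\Hh_e$ and $\Gamma f_0=\Gamma f_j$. By \eqref{inv}, $f_0(x)>0$ for $x\ne0$.
\end{proof}

\section{Proof of the main results}\label{sec4}
We use the \L ojasiewicz inequality in the following form, due to Bochnak and Risler \cite{BR}. Let $F,\delta\ge0$ be continuous subanalytic functions on a closed Euclidean ball, which have the same zero set, and suppose that this set is nonempty and is not the whole ball. Then there is a least $\alpha$ such that $F\ge c\,\delta^\alpha$ on the ball for some $c>0$, and this $\alpha$ is rational. (It is the leading exponent in the Puiseux expansion at $0$ of $t\mapsto\min\{F:\delta=t\}$.) Analytic functions, and distances from compact subanalytic sets, are subanalytic.

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1: local exponents.} Let $V$ be a normalized minimizer, and take $r$ and $\mathcal Z$ as in Proposition \ref{red1}. If $F_V\equiv0$, which includes the case $K=\{0\}$, set $\alpha_V=2$. Otherwise let $\alpha_V\in\Q$ be the least exponent such that $F_V\ge c\dist(\cdot,\mathcal Z)^{\alpha_V}$ on $\{|z|\le r\}$.

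In the second case, the lowest-order homogeneous term of $F_V$ is positive at some unit vector $e$. Then $F_V>0$ in a truncated open cone around $e$, so
\begin{equation}\label{dir}
\dist(te,\mathcal Z)\ge ct\quad\text{for small }t>0.
\end{equation}
As $F_V(te)=O(t^4)$, we get $\alpha_V\ge4$.

In both cases, \eqref{two} and Lemma \ref{slice}(i) show that
\begin{equation}\label{local}
\E(u)\ge c_V\,d(u,\M)^{\alpha_V}
\end{equation}
in some open ball $\mathcal U_V\subset H$ centred at $V$. Conversely, \eqref{stab} implies $\gamma\ge\alpha_V$. To see this, use \eqref{two} with $z=0$ in the first case and with $w=0$ in the second.

\textbf{Step 2: the global inequality.} By Lemma \ref{compact}, the set of minimizers with unit $L^p$ norm is compact for the pseudometric $\inf_{s,\pm}\|V\pm T_s\tilde V\|$. So it is covered by the sets $\pm T_s\mathcal U_{V_i}$, $s\in\R$, for finitely many $V_i$. Put $\gamma_D=\max_i\alpha_{V_i}$. This number is rational, and \eqref{stab} fails for $\gamma<\gamma_D$.

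Let $\gamma\ge\gamma_D$, and suppose that \eqref{stab} fails. Then there are $u_j\notin\M$ with $\|u_j\|=1$ and $\E(u_j)/d(u_j,\M)^\gamma\to0$. Since $d(u_j,\M)\le1$, we have $\E(u_j)\to0$. We normalize in $L^p$ and apply Lemma \ref{compact}. After dilations and changes of sign, a subsequence lies in one of the balls $\mathcal U_{V_i}$ and converges to a minimizer. This contradicts \eqref{local}.

\textbf{Step 3: proof of (1).} If $\gamma_D=2$, then for every minimizer $V$ and every $h\in\mathcal N_V$,
\[
d(V+th,\M)^2\le C\E(V+th)=o(t^2).
\]
So all minimizers are integrable. If $\gamma_D\ne2$, then $F_V\not\equiv0$ for some $V$, and $\gamma_D\ge4$. By \eqref{two} and \eqref{dir}, $d(V+te,\M)\ge ct$ for small $t>0$. So this $V$ is not integrable.

\textbf{Step 4: proof of (2).} Since $T_sV\rightharpoonup0$ as $|s|\to\infty$, each orbit $\{cT_sV:c\ne0,\ s\in\R\}$ is closed in $H\setminus\{0\}$, and $cT_sV\to V$ only if $(c,s)\to(1,0)$. Also, $\langle T_sV,Z_V\rangle\ne0$ for small $s\ne0$. If there are finitely many orbits, $V$ is therefore isolated in $\M\cap\mathcal S$, and in Step 1 we can choose $r$ so that $\mathcal Z=\{0\}$. Then $\alpha_V=2$ exactly when $K=\{0\}$.

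If $K\ne\{0\}$, expand $F_V=F_4+F_5+\cdots$ into homogeneous polynomials. If $F_4>0$ on the unit sphere of $K$, then $\alpha_V=4$. Otherwise $F_4(e)=0$ for some unit vector $e$. Since $F_V(te)\ge0$ for both signs of $t$, also $F_5(e)=0$. So $F_V(te)=O(t^6)$ and $\alpha_V\ge6$. Taking the maximum over the $V_i$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{poly} there is a polynomial $P$ on $\R^m$ that satisfies \eqref{P} and is $O(|\zeta|^\gamma)$ along a curve tending to $0$. Take $f_0$ from Proposition \ref{profile}, and apply Proposition \ref{red2} with $E=\R f_0+\mathcal R\mathcal P\subset\Hh_e$.

\textbf{Step 1: prescribing the jet.} For small $\e\ne0$ and small $\psi\in\mathcal P$, define
\[
\Theta_{\e,\psi}(\xi)=\frac{F(\e(f_0+\mathcal R\psi),\xi)-S_+^2}{c_*\e},\qquad|\xi|\le r.
\]
By Proposition \ref{red2}(i), this extends to a smooth function of $(\e,\psi,\xi)$ across $\e=0$, with $\Theta_{0,\psi}=-\Gamma(f_0+\mathcal R\psi)$. Hence $\jet\Theta_{0,\psi}=P-\psi$. The implicit function theorem in $\mathcal P$ gives $\psi(\e)=O(\e)$ with $\jet\Theta_{\e,\psi(\e)}=P$. For small $\e>0$ we put
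\[
f_\e=\e\big(f_0+\mathcal R\psi(\e)\big),\qquad\Theta_\e=\Theta_{\e,\psi(\e)}.
\]
Then $f_\e>0$ away from $0$. So $\bar D_{f_\e}\subset\Sp^{N-1}_+$, and $J_{f_\e}$ has minimizers by Lemma \ref{compact}.

The function $\Theta_\e$ is adapted, by Proposition \ref{red2}(i), and it converges smoothly to $-\Gamma f_0$. By Remark \ref{well} it is a well on $\bar B_r$ for small $\e$. For $u=b_\xi+\eta(f_\e,\xi)+w$ with $|\xi|,\|w\|\le r$, Proposition \ref{red2}(ii) gives
\begin{equation}\label{final}
J_{f_\e}(u)-J_{f_\e}(1)\asymp\e\big(\Theta_\e(\xi)-\Theta_\e(0)\big)+\|w\|^2.
\end{equation}
The right-hand side is positive unless $u=1$, and $r$ does not depend on $\e$.

\textbf{Step 2: the minimizers are bubbles.} Let $\e_j\downarrow0$, and let $u_j$ be any minimizer of $J_{f_{\e_j}}$. Comparing $u_j$ with $1$ shows that $J_0(u_j)\to S_+^2$. So the even extensions of the corresponding functions on $\R^N_+$ form a minimizing sequence for the Sobolev inequality in $\R^N$. By Lions' theorem \cite{L}, after normalization their distance from the translated bubbles tends to zero. By evenness, the centres can be taken on $\{x_N=0\}$. After dilating $u_j$ and multiplying it by a constant, we thus have $\|u_j-b_{\xi_j}\|\to0$ for some $\xi_j\in\R^n$.

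From \eqref{exp}, Lemma \ref{first} and $J_0(u_j)\ge S_+^2$ we obtain
\[
S_+^2-c_*\e_j\Gamma f_0(\xi_j)+o(\e_j)\le J_{f_{\e_j}}(u_j)\le J_{f_{\e_j}}(1)=S_+^2-c_*\e_j\Gamma f_0(0)+o(\e_j).
\]
So $\Gamma f_0(\xi_j)\ge\Gamma f_0(0)-o(1)$. The function $\Gamma f_0$ vanishes at infinity and has a positive maximum, attained only at $0$. Hence $\xi_j\to0$ and $u_j\to1$. By Proposition \ref{red2}(iii) and \eqref{final}, $u_j$ is a bubble for large $j$. The sequences were arbitrary, so for all small $\e$ the minimizers of $J_{f_\e}$ are exactly the bubbles.

\textbf{Step 3: the exponent.} Fix such an $\e$ and let $D=D_{f_\e}$. The pull-back by $\Xi_{f_\e}$ changes norms by bounded factors. Near $1$ the deficit $\E$ is comparable to $J_{f_\e}-J_{f_\e}(1)$, and $1\in\M\subset H_{\rm rad}$. By \eqref{final}, \eqref{shape} and Proposition \ref{red2}(ii), for small $\xi=(\zeta,\tau)$ and small $w$ we have
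\[
\E(u)\asymp P(\zeta)+\tau^2+\|w\|^2,\qquad c|\xi|\le d(u,\M)\le C(|\xi|+\|w\|).
\]
By \eqref{P} and Proposition \ref{red2}(iii), it follows that $\E\ge c\,d(\cdot,\M)^\gamma$ in a neighbourhood of $1$. Step 2 of the previous proof turns this into \eqref{stab}, so $\gamma_D\le\gamma$.

Now take $\tau=0$, $w=0$, and let $\zeta\to0$ along the curve on which $P=O(|\zeta|^\gamma)$. Then $0<d(u,\M)\to0$ and $\E(u)\le C\,d(u,\M)^\gamma$. So $\gamma_D\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $x=(x_1,x_\perp)\in\R\times\R^{n-1}$. Take a nonzero $\chi\ge0$ in $C_c^\infty(\R^{n-1})$, supported in $\{|x_\perp|>1\}$. Since $k>0$ outside the unit ball, after multiplying $\chi$ by a constant we may assume
\[
\int_{\R^n}\chi(x_\perp)k(x)\,dx>\Gamma(|\cdot|)(0).
\]
Define $g_j\in\Hh$ by $g_j(x)=j^{-1}x_1\chi(jx_\perp/x_1)$ for $x_1>0$, and $g_j=0$ elsewhere. We have $0\le g_j\le C|x|/j$, so $\Gamma g_j\to0$ in $C^2_{\rm loc}$. On the other hand, $g_j(je_1+x)\to\chi(x_\perp)$ and $g_j(je_1+x)\le C(1+|x|)$. Hence $\Gamma g_j(je_1)\to\int\chi k$.

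The function $|\cdot|*\rho$ is radial and has positive Laplacian. By Lemma \ref{prop}(ii), the Hessian of $\Gamma(|\cdot|)$ at $0$ is negative definite. Also $\Gamma(|\cdot|)(je_1)\to0$. For a fixed large $j$, the function $f=|\cdot|+g_j$ is therefore positive away from $0$ and satisfies
\begin{equation}\label{both}
\Gamma f(je_1)>\Gamma f(0),\qquad D^2\Gamma f(0)<0.
\end{equation}

Let $D=D_{\e f}$ with $\e>0$ small, so that $\bar D\subset\Sp^{N-1}_+$. By \eqref{exp}, Lemma \ref{first} and the first inequality in \eqref{both}, we have $J_{\e f}(b_{je_1})<J_{\e f}(1)$. The bubbles minimize among radial functions, so no minimizer is radial.

By Proposition \ref{red2}(i) and the second inequality in \eqref{both}, $F(\e f,\cdot)$ has a nondegenerate local minimum at $0$. Parts (ii) and (iii) of the same proposition then give
\begin{equation}\label{locmin}
J_{\e f}(u)-J_{\e f}(1)\ge c_\e\dist(u,H_{\rm rad})^2\qquad\text{for $u$ near $1$},
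\end{equation}
with $c_\e>0$. We transfer this inequality to the domain $\Omega\subset\Sp^N$ associated with $D$. Let $Y_1$ be a Neumann eigenfunction for $\lambda_1(D)$ with $\int_DY_1^2=1$. The function $h=Y_1(\theta)\sin\vartheta$ is nonradial and has zero mean. Taking $u=1+th$ in \eqref{locmin} and computing the second variation as in \eqref{hess}, we get
\begin{align*}
0<\int_\Omega\big(|\nabla h|^2-Nh^2\big)&=\int_0^\pi\big(\cos^2\vartheta+\lambda_1(D)-N\sin^2\vartheta\big)\sin^{N-1}\vartheta\,d\vartheta\\
&=\big(\lambda_1(D)-(N-1)\big)\int_0^\pi\sin^{N-1}\vartheta\,d\vartheta.
\end{align*}
Hence $\lambda_1(D)>N-1$.
\end{proof}

\appendix
\section{A family of polynomials}
Here we construct the polynomials used in the proof of Theorem \ref{thm2}.

\begin{lemma}\label{poly}
Let $\gamma$ and $q$ be as in Theorem \ref{thm2}, and let $m\ge q$. There is a polynomial $P$ on $\R^m$ that satisfies \eqref{P} and is $O(|\zeta|^\gamma)$ along a curve in $\R^m\setminus\{0\}$ tending to $0$.
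\end{lemma}
\begin{proof}
If $q=1$, then $\gamma$ is an even integer and we take $P=|\zeta|^\gamma$.

If $q\ge2$, then $\gamma>6$, and $\gamma/2=a+1+j/q$ with integers $a\ge2$ and $1\le j\le q-1$. Write $\zeta=(t_0,\dots,t_{q-1},\zeta')$ with $\zeta'\in\R^{m-q}$, and use the abbreviation $t_q=t_0^2$. Define
\[
P=\sum_{i=1}^{q-1}\Big[(t_i^2-t_{i-1}t_{i+1})^2+(t_0t_{i+1}-t_1t_i)^2\Big]+(t_0^at_j)^2+|\zeta'|^2.
\]
On the curve $t_i=s^{q+i}$, $\zeta'=0$, $s\downarrow0$, the sum vanishes. There $|\zeta|\asymp s^q$ and $P=s^{q\gamma}\asymp|\zeta|^\gamma$.

Suppose that \eqref{P} fails. Then $P(\zeta)=o(r^\gamma)$ along a sequence with $r=|\zeta|\to0$. Each expression that is squared in $P$ is then $o(r^3)$. Along a subsequence $t_i/r\to e_i$, where $e_q=0$ and $e_i^2=e_{i-1}e_{i+1}$ for $1\le i\le q-1$. This forces $e_{q-1}=\dots=e_1=0$. Therefore $|t_0|/r\to1$ and $s:=t_1/t_0\to0$.

From $t_0t_{i+1}-t_1t_i=o(r^3)$ we get $t_{i+1}=st_i+o(r^2)$. By induction,
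\[
t_i=s^it_0+o(r^2),\qquad1\le i\le q.
\]
For $i=q$ this gives $s^q=t_0+o(r)$, so $|s|\asymp r^{1/q}$. Since $j<q$, it follows that $|t_j|\asymp r^{1+j/q}$. Thus $P\ge(t_0^at_j)^2\asymp r^\gamma$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} A. Ambrosetti, A. Malchiodi, \emph{Perturbation Methods and Semilinear Elliptic Problems on $\R^n$}, Progr. Math. 240, Birkh\"auser, Basel, 2006.
\bibitem{AH} T. Amdeberhan, T. H. H\`a, \emph{Optimal \L ojasiewicz--Simon exponents and the intrinsic singularities of analytic functionals}, arXiv:2609.29918.
\bibitem{AKRW} J. H. Andrade, T. K\"onig, J. Ratzkin, J. Wei, \emph{Existence of Yamabe stability optimizers}, arXiv:2608.10324.
\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.
\bibitem{BR} J. Bochnak, J.-J. Risler, \emph{Sur les exposants de \L ojasiewicz}, Comment. Math. Helv. 50 (1975), 493--507.
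\bibitem{BCV} B. Borquez, R. Caju, H. Van Den Bosch, \emph{Quantitative stability for Yamabe minimizers on manifolds with boundary}, J. Lond. Math. Soc. (2) 113 (2026), e70464.
\bibitem{BK} H. Brezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.
\bibitem{Ch} P. Cherrier, \emph{Meilleures constantes dans des in\'egalit\'es relatives aux espaces de Sobolev}, Bull. Sci. Math. 108 (1984), 225--262.
\bibitem{CES} O. Chodosh, M. Engelstein, L. Spolaor, \emph{The Riemannian quantitative isoperimetric inequality}, J. Eur. Math. Soc. 25 (2023), 1711--1741.
\bibitem{CPP} G. Ciraolo, F. Pacella, C. C. Polvara, \emph{Symmetry breaking and instability for semilinear elliptic equations in spherical sectors and cones}, arXiv:2305.10176.
\bibitem{CPP2} G. Ciraolo, F. Pacella, C. C. Polvara, \emph{Stability for the Sobolev inequality in cones}, arXiv:2502.11087.
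\bibitem{CP} M. Clapp, F. Pacella, \emph{Existence of nonradial positive and nodal solutions to a critical Neumann problem in a cone}, arXiv:1906.09301.
\bibitem{ENS} M. Engelstein, R. Neumayer, L. Spolaor, \emph{Quantitative stability for minimizing Yamabe metrics}, Trans. Amer. Math. Soc. Ser. B 9 (2022), 395--414.
\bibitem{F} R. L. Frank, \emph{Degenerate stability of some Sobolev inequalities}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022), 1459--1484.
\bibitem{FP} R. L. Frank, J. W. Peteranderl, \emph{Degenerate stability of the Caffarelli--Kohn--Nirenberg inequality along the Felli--Schneider curve}, Calc. Var. Partial Differential Equations 63 (2024), Paper No. 44.
\bibitem{LY} R. Lin, B. Yu, \emph{Quantitative stability for minimizing Yamabe metrics with minimal boundary}, arXiv:2605.17191.
\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I}, Rev. Mat. Iberoamericana 1 (1985), 145--201.
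\bibitem{LPT} P.-L. Lions, F. Pacella, M. Tricarico, \emph{Best constants in Sobolev inequalities for functions vanishing on some part of the boundary and related questions}, Indiana Univ. Math. J. 37 (1988), 301--324.
\bibitem{NP} F. Nobili, D. Parise, \emph{Quantitative stability of Sobolev inequalities on compact Riemannian manifolds}, arXiv:2405.15966.
\bibitem{PPP} F. Pacella, C. C. Polvara, L. Provenzano, \emph{Bifurcation from bubbles in nonconvex cones}, arXiv:2512.05766.
\bibitem{Po} P. Pol\'a\v cik, \emph{Realization of any finite jet in a scalar semilinear parabolic equation on the ball in $\R^3$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 18 (1991), 83--102.
\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--257.
\bibitem{YZ} Q. Yang, S. Zhang, \emph{Sharp quantitative integral inequalities for general conformally invariant extensions}, arXiv:2603.06967.
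\end{thebibliography}
\end{document}
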